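\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}\,}
\def\G{{\mathcal G}}
\def\T{{\mathcal T}}

\begin{document}
\title{Sharp Bernstein inequalities for sums of Gaussians in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} A Gaussian sum of length $n$ is a linear combination of $n$ translates and dilates of the function $e^{-|x|^2}$ on $\R^d$. We find the exact order in $n$ of the Bernstein inequality which bounds the Besov seminorm $B^s_{\tau,\tau}$ of such a sum by its $L^p$ norm, where $0<p<\infty$, $s>0$ and $1/\tau=s/d+1/p$. When the centers and the widths are arbitrary the order is $n^s$ in every dimension. For translates of a single Gaussian in dimension $d\geq2$ it is $n^{s/2+s/d}$.
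\par This answers a question which goes back to Petrushev and gives sharp inverse theorems for $n$-term approximation by Gaussians. We also prove that a sum of $n$ translates of a Gaussian is concentrated on a set of volume $O(n)$, however close its centers are.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}
\par Nonlinear approximation by wavelets, by univariate splines with free knots and by univariate rational functions is well understood. In each case a Jackson inequality is matched by a Bernstein inequality, and together they describe the rates of approximation in terms of Besov spaces (see \cite{DL}, \cite{DJP}, \cite{Pel}). For approximation by Gaussians the Bernstein inequality has been the missing half.

\par We denote by $\G_n$ the set of functions on $\R^d$ of the form
\[g(x)=\sum_{j=1}^nc_je^{-a_j|x-b_j|^2},\;\;c_j\in\R,\;a_j>0,\;b_j\in\R^d,\]
and by $\T_n$ the set of those for which all $a_j=1$. No separation of the centers $b_j$ and no bound on the coefficients $c_j$ is assumed. Let $\Delta_hg(x)=g(x+h)-g(x)$ and $\omega_k(g,t)_q=\sup_{|h|\leq t}\|\Delta_h^kg\|_q$. For $s>0$ and $0<q<\infty$ the seminorm of the Besov space $B^s_{q,q}$ is
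\[|g|_{s,q}=\left(\int_0^\infty\left(t^{-s}\omega_{k_0}(g,t)_q\right)^q\frac{dt}{t}\right)^{1/q},\;\;k_0=\lfloor s\rfloor+1.\]
Throughout the paper $0<p<\infty$, and $\tau$ is the exponent of nonlinear approximation,
\begin{equation}\label{e:tau}
\frac1\tau=\frac sd+\frac1p\,.
\end{equation}
We study the growth of the Bernstein constants
\[G_n=\sup_{g\in\G_n\setminus\{0\}}\frac{|g|_{s,\tau}}{\|g\|_p}\,,\qquad T_n=\sup_{g\in\T_n\setminus\{0\}}\frac{|g|_{s,\tau}}{\|g\|_p}\,.\]

\par For $1<p<\infty$, functions in $B^s_{\tau,\tau}$ are approximated in $L^p$ from $\G_n$ at the rate $n^{-s/d}$ (see Kyriazis and Petrushev \cite{KP} and Hangelbroek and Ron \cite{HR}). Petrushev \cite{P} asked for the companion Bernstein inequality $G_n\leq Cn^{s/d}$. It was shown recently in \cite{F} that this inequality fails when $d\geq2$, since $T_n\geq c\,n^{s(d+1)/(2d)}$. Problem 5.3.1(a) of \cite{F} asks whether this is the correct order of $T_n$, and what the order is when dilations are allowed. We know of no earlier upper bound for either constant when $d\geq2$. The closest results are Erd\'elyi's inequality \cite{E} for the derivatives of sums of translates on the line, and the inequalities of Mhaskar \cite{Mh}, which require separated centers.

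\par We answer both questions. By Theorem \ref{T:translates}, for $d\geq2$ we have
\[T_n\asymp n^{\frac s2+\frac sd}=n^{\frac{s(d+2)}{2d}},\]
so the answer to the first question is negative. The extremal sums have their centers at the vertices of a small regular polygon. The upper estimate rests on the inequality
\[\|g\|_q\leq Cn^{\frac1q-\frac1p}\|g\|_p\,,\;\;g\in\T_n,\;0<q\leq p,\]
which is Proposition \ref{P:reverse}. We obtain it from the fact that certain matrices of Hankel type built from $g$ have rank at most $n$. The use of the rank of a Hankel operator for such a purpose is due to Peller \cite{Pel}, and Hankel forms with Gaussian weights were studied by Janson, Peetre and Rochberg \cite{JPR}.

\par The second question is answered by Theorem \ref{T:dilates}, which states that
\[G_n\asymp n^s\]
in every dimension. The proof starts in Section \ref{S:line} with an estimate on the line, obtained by counting sign changes. Such an estimate on every line is not enough, since it does not exclude functions concentrated near a hypersurface. We use in addition that the restrictions of $g$ to all the lines with a given direction belong to a single linear space spanned by $n$ Gaussians. In Section \ref{S:space} we combine this with an entropy inequality of Loomis-Whitney type and average over orthonormal bases.

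\par Finally, Corollary \ref{C:inverse} gives the inverse theorems which follow from these estimates, and shows that their exponents cannot be improved.

\section{Preliminaries}\label{S:prelim}
\par The letters $C,c$ denote positive constants which may depend on the dimension and on the fixed exponents and parameters, but not on $n$ or on the function under consideration. We write $X\asymp Y$ if $cY\leq X\leq CY$, and we set $\kappa=\min\{p,1\}$.

\subsection{Besov seminorms}
\par Since the modulus of smoothness increases with $t$, we have
\begin{equation}\label{e:onediff}
|g|_{s,q}\geq c\,|h|^{-s}\|\Delta_h^{k_0}g\|_q\,,\;\;h\neq0.
\end{equation}
By Marchaud's inequality (see \cite[Ch. 2 and Ch. 12]{DL}), if $g\in L^q$ and $k>s$ is any integer then
\begin{equation}\label{e:marchaud}
|g|_{s,q}^q\asymp\sum_{j\in{\mathbb Z}}2^{jsq}\,\omega_k(g,2^{-j})_q^q\,.
\end{equation}

\par Let $1<p<\infty$, $0<s<s_1$ and $1/\tau_1=s_1/d+1/p$. The interpolation formula $(L^p,B^{s_1}_{\tau_1,\tau_1})_{s/s_1,\tau}=B^s_{\tau,\tau}$ of DeVore and Popov (see \cite{DP}, \cite{DJP}) gives, for Schwartz functions $g$,
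\begin{equation}\label{e:interp}
|g|_{s,\tau}\leq C\,\|g\|_p^{1-s/s_1}\left(\|g\|_p+|g|_{s_1,\tau_1}\right)^{s/s_1}.
\end{equation}

\subsection{Derivatives and sign changes}
\par Erd\'elyi \cite{E} proved that for each $0<q<\infty$ there is a constant $C_q$ such that every real linear combination $f$ of $n$ translates of $e^{-t^2}$ on $\R$ satisfies
\begin{equation}\label{e:erdelyi}
\|f^{(m)}\|_q\leq(C_q\,mn)^{m/2}\|f\|_q\,,\;\;m\geq1.
\end{equation}

\par For a real function $u$ on $\R$ let $S(u)$ be the number of its sign changes, i.e. the supremum of the integers $m$ for which there are points $y_0<\dots<y_m$ with $u(y_{i-1})u(y_i)<0$. Note that $S$ is lower semicontinuous under pointwise convergence. Let $K_t(y)=(4\pi t)^{-1/2}e^{-y^2/(4t)}$ be the heat kernel. It is classical that $S(K_t*u)\leq S(u)$ for bounded piecewise continuous $u$ (see \cite{K}). The following lemma adapts an argument of Kalai, Moitra and Valiant \cite{KMV}, who treated constant $P_j$.

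\begin{Lemma}\label{L:signs} Let $\varphi(y)=\sum_{j=1}^nP_j(y)e^{-a_j(y-b_j)^2}$, where $a_j>0$, $b_j\in\R$ and $P_j$ is a real polynomial of degree at most $m_j$. Then $S(\varphi)\leq\sum_{j=1}^n(m_j+2)$.
\end{Lemma}

\begin{proof} Let $u$ be bounded and continuous, and let $\mu$ be a real distribution of order at most $m$ supported at a point $b$. We claim that
\[S(K_t*(u+\mu))\leq S(u)+m+2,\;\;t>0.\]
Let $Q_\varepsilon$ be the polynomial of degree at most $m$ whose moments of orders $0,\dots,m$ on $I_\varepsilon=[b-\varepsilon,b+\varepsilon]$ are those of $\mu$. Let $u_\varepsilon$ equal $Q_\varepsilon$ on $I_\varepsilon$ and $u$ elsewhere. Then $S(u_\varepsilon)\leq S(u)+m+2$. By scaling, $\int_{I_\varepsilon}|Q_\varepsilon|=O(\varepsilon^{-m})$. Hence Taylor's formula shows that $K_t*u_\varepsilon\to K_t*(u+\mu)$ pointwise as $\varepsilon\to0$, and the claim follows.

\par The $j$-th term of $\varphi$ equals $K_{t_j}*\mu_j$, where $t_j=1/(4a_j)$ and $\mu_j$ has order at most $m_j$ and is supported at $b_j$. By semicontinuity we may assume that $t_1>\dots>t_n>t_{n+1}=0$. If $u_0=0$ and $u_j=K_{t_j-t_{j+1}}*(u_{j-1}+\mu_j)$ then $u_n=\varphi$, so it suffices to apply the claim $n$ times.
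\end{proof}

\section{Translates of a Gaussian}\label{S:translates}
\par We first show that, outside a set of volume $O(n)$, a sum of $n$ translates is much smaller than its local averages.

\begin{Lemma}\label{L:volume} Let $g\in\T_n$ and $u(x)=\int|g(y)|^pe^{-|x-y|}\,dy$. For every $t\geq0$ the set
\[E_t=\{x\in\R^d:\,|g(x)|^p>e^{-t}u(x)\}\]
can be covered by $2n$ balls of radius $C\sqrt{1+t}$.
\end{Lemma}

\begin{proof} Let $R=C_0\sqrt{1+t}$, where $C_0\geq8$ will be chosen later. It suffices to prove that if $x_1,\dots,x_m\in E_t$ and $r_{ij}=|x_i-x_j|\geq R$ for $i\neq j$, then $m\leq2n$.

\par Let $h_1,\dots,h_m$ be independent random vectors, uniformly distributed in the unit ball, and set
\[y_i=\frac{x_i}{2}+h_i\,,\;\;z_i=\frac{x_i}{2}-h_i\,,\;\;A_{ij}=g(y_i+z_j)\,e^{-|y_i-z_j|^2}.\]
The identity
\[|y+z-b|^2+|y-z|^2=2|y-b/2|^2+2|z-b/2|^2\]
shows that each term of $g$ contributes a matrix of rank at most one. So $[A_{ij}]$ has rank at most $n$.

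\par We have $|A_{ii}|\geq e^{-4}|g(x_i)|>0$. If $i\neq j$ then $|y_i-z_j|\geq r_{ij}/2-2\geq r_{ij}/4$. Moreover, the random point $y_i+z_j$ has a bounded density and lies within distance $r_{ij}/2+2$ of $x_i$, so
\[\E|g(y_i+z_j)|^p\leq Ce^{r_{ij}/2}u(x_i)\leq Ce^{t+r_{ij}/2}|g(x_i)|^p.\]
By Jensen's inequality, and since the points $x_j$ are separated,
\[\E\sum_{j\neq i}\left|\frac{A_{ij}}{A_{ii}}\right|^\kappa\leq C\sum_{j\neq i}\exp\left(\frac{\kappa t}{p}+\frac{\kappa r_{ij}}{2p}-\frac{\kappa r_{ij}^2}{16}\right)\leq C\exp\left(\frac{\kappa t}{p}-\frac{\kappa R^2}{32}\right).\]
We choose $C_0$ so that the last expression is at most $1/2$. Then, for some values of $h_1,\dots,h_m$, at least $m/2$ indices $i$ satisfy $\sum_{j\neq i}|A_{ij}/A_{ii}|^\kappa<1$. As $\kappa\leq1$, the principal submatrix on these indices is strictly diagonally dominant, hence invertible. Therefore $m/2\leq n$.
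\end{proof}

\begin{Proposition}\label{P:reverse} If $0<q\leq p$ and $g\in\T_n$ then $\|g\|_q\leq Cn^{1/q-1/p}\|g\|_p$.
\end{Proposition}

\begin{proof} The sets $E_0$ and $E_{j+1}\setminus E_j$, $j\geq0$, cover $\{g\neq0\}$, and $|g|^p\leq e^{-j}u$ outside $E_j$. Since $\int u=C\|g\|_p^p$, H\"older's inequality gives
\[\|g\|_q^q\leq\Big(|E_0|^{1-q/p}+C\sum_{j=0}^\infty e^{-jq/p}|E_{j+1}|^{1-q/p}\Big)\|g\|_p^q\,.\]
By Lemma \ref{L:volume}, $|E_j|\leq Cn(1+j)^{d/2}$, and the proposition follows.
\end{proof}

\medskip

\par We can now find the order of $T_n$. The result holds for all exponents $q\leq p$.

\begin{Theorem}\label{T:translates} Let $d\geq2$, $s>0$ and $0<q\leq p<\infty$. Then
\[\sup_{g\in\T_n\setminus\{0\}}\frac{|g|_{s,q}}{\|g\|_p}\asymp n^{\frac s2+\frac1q-\frac1p}.\]
In particular, $T_n\asymp n^{s/2+s/d}$.
\end{Theorem}

\begin{proof} Let $g\in\T_n$ and let $e$ be a unit vector. The restriction of $g$ to any line is a combination of $n$ translates of $e^{-t^2}$. Hence by (\ref{e:erdelyi}) and Fubini's theorem, $\|\partial_e^mg\|_q\leq(C_qmn)^{m/2}\|g\|_q$. Since $g$ is entire,
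\[\Delta_{te}^{k_0}g=\sum_{m=k_0}^\infty\gamma_m\frac{t^m}{m!}\,\partial_e^mg\,,\;{\rm where}\;0\leq\gamma_m\leq k_0^m.\]
We sum this series for $|t|\leq n^{-1/2}$, using that $\|\cdot\|_q^{\min\{q,1\}}$ is subadditive, and use the trivial estimate for larger $|t|$. This yields
\[\omega_{k_0}(g,t)_q\leq C\min\{1,t\sqrt n\}^{k_0}\|g\|_q\,.\]
So $|g|_{s,q}\leq Cn^{s/2}\|g\|_q$, and the upper estimate follows from Proposition \ref{P:reverse}.

\medskip

\par For the lower estimate we may assume that $n$ is large. Let $m=\lfloor n/2\rfloor$ and write $x=(x_1,x_2,x'')$, $w=x_1+ix_2$. We claim that if $P$ is a complex polynomial of degree less than $m$, then the real and imaginary parts of $e^{-|x|^2}P(w)$ are limits of functions from $\T_n$, simultaneously in $L^p$ and $L^q$. Limits of exponentials with coalescing frequencies were studied by de Boor and Ron \cite{BR}, and here they can be written explicitly. If $\zeta=e^{\pi i/m}$ and $0\leq j<m$ then
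\[\frac{j!}{2m\,\varepsilon^j}\sum_{\nu=1}^{2m}\zeta^{j\nu}\exp\left(\varepsilon w\zeta^{-\nu}+\varepsilon\overline w\zeta^\nu\right)=j!\sum_{a-b\,\equiv\,j\;({\rm mod}\,2m)}\varepsilon^{a+b-j}\,\frac{w^a\overline w^b}{a!\,b!}\,.\]
The only term on the right with $a+b\leq j$ is $w^j$, so for $0<\varepsilon\leq1$ the sum differs from $w^j$ by at most $j!\,\varepsilon e^{2|w|}$. After multiplication by $e^{-|x|^2}$, the left side becomes a complex combination of the translates of the Gaussian centered at the $2m$ points $(\varepsilon\zeta^\nu,0)\in{\mathbb C}\times\R^{d-2}$. These points do not depend on $j$, which proves the claim.

\par We now choose $P$ at random. Let $\xi_j$ be independent standard complex normal variables and
\[g(x)=e^{-|x|^2}\sum_{j=0}^{m-1}\xi_j\,\frac{(\sqrt2\,w)^j}{\sqrt{j!}}\,.\]
If $e_m(z)=\sum_{j<m}z^j/j!$ then $\E g(x)\overline{g(\tilde x)}=e^{-|x|^2-|\tilde x|^2}e_m(2w\overline{\tilde w})$. In particular,
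\[\E|g(x)|^2\leq e^{-2|x''|^2}\min\{1,2^me^{-|w|^2}\}.\]
Since $g(x)$ is a normal variable, it follows that $\E\|g\|_p^p\leq Cm$, so $\E\|g\|_p^q\leq Cm^{q/p}$.

\par Let $h=(m^{-1/2},0,\dots,0)$ and
\[U=\{x:\,|x_1|\leq\sqrt m/10,\;\sqrt m/20\leq x_2\leq\sqrt m/10,\;|x''|\leq1\}.\]
For $|z|\leq m/8$ we have $|e^z-e_m(z)|\leq C2^{-m}$. Hence, uniformly for $x\in U$ and $0\leq a,b\leq k_0$,
\[\E g(x+ah)\overline{g(x+bh)}=e^{-2|x''|^2}e^{2i(b-a)x_2/\sqrt m}+O(1/m).\]
Therefore, for $x\in U$ and large $m$,
\[\E|\Delta_h^{k_0}g(x)|^2=e^{-2|x''|^2}\big|e^{2ix_2/\sqrt m}-1\big|^{2k_0}+O(1/m)\geq c.\]
As $|U|\geq cm$, we get $\E\|\Delta_h^{k_0}g\|_q^q\geq cm$. So for some values of the $\xi_j$ we have $g\neq0$ and
\[\|\Delta_h^{k_0}g\|_q\geq c\,m^{1/q-1/p}\|g\|_p\,.\]
The same inequality, with a smaller constant, holds for the real or the imaginary part of $g$, and by the claim it holds for a nonzero function in $\T_n$. Since $|h|=m^{-1/2}$, the lower estimate follows from (\ref{e:onediff}).
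\end{proof}

\section{Arbitrary widths on the line}\label{S:line}
\par In this section $f\neq0$ is a real combination of $n$ Gaussians $e^{-a_j(y-b_j)^2}$ on $\R$. We fix exponents $\rho,\tau$ and an integer $k$ such that
\begin{equation}\label{e:range}
0<\rho\leq\tau<\kappa,\;\;k\geq2+1/\rho\,.
\end{equation}
Relation (\ref{e:tau}) plays no role here. We set $A=1/\rho$ and $N=k+1/p$, so $N>A+2$.

\par Let $\varphi=f^{(k)}$ and let $Z$ be the set of points at which $\varphi$ or $\varphi'$ changes sign. It is not empty since $\int\varphi=0$, and by Lemma \ref{L:signs} it has at most $(2k+5)n$ points. Let
\[\delta(y)={\rm dist}(y,Z),\;\;v(y)=\delta(y)^N|\varphi(y)|,\;\;B_y=\left(y-\delta(y)/2,\,y+\delta(y)/2\right).\]
For $y\notin Z$ the function $|\varphi|$ is monotone on $B_y$, so $|\varphi|\geq|\varphi(y)|$ on one half of $B_y$. With $h=\delta(y)/(4k)$, the mean value theorem gives $|\Delta_h^kf|\geq h^k|\varphi(y)|$ on the left half of that half. Thus
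\begin{equation}\label{e:vlocal}
v(y)\leq C\|f\|_{L^p(B_y)}\,.
\end{equation}

\par For $x,y\notin Z$ let $D(x,y)$ be the hyperbolic distance between the points $(x,\delta(x))$ and $(y,\delta(y))$ of the upper half-plane. Since $\delta(y)\leq\delta(x)+|x-y|$,
\begin{equation}\label{e:hyp}
e^{D(x,y)}\asymp\cosh D(x,y)=\frac{\delta(x)^2+\delta(y)^2+|x-y|^2}{2\delta(x)\delta(y)}\asymp\frac{(\delta(x)+|x-y|)^2}{\delta(x)\delta(y)}\,.
\end{equation}
We call $x\notin Z$ a {\it peak} if $v(y)\leq v(x)e^{AD(x,y)}$ for all $y\notin Z$. Note that $\varphi\neq0$ at a peak. The next lemma says that $f$ cannot imitate a power singularity over more than $O(n)$ scales in total.

\begin{Lemma}\label{L:peaks} If the constant $R$ is large enough and $x_1,\dots,x_m$ are peaks with $D(x_i,x_j)\geq R$ for $i\neq j$, then $m\leq Cn$.
\end{Lemma}

\begin{proof} Let $r_i=\delta(x_i)$ and let $z_i$ be a point of $Z$ nearest to $x_i$. We may replace $f(y)$ by $\pm f(\pm y)$. So, keeping at least a quarter of the peaks, we may assume that $x_i=z_i+r_i$ and $\varphi(x_i)<0$ for all $i$. We will choose first a large constant $M\geq2$, and then $R$. Constants which depend on $M$ are denoted by $C_M$.

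\par Call an index $i$ {\it isolated} if there is no $z\in Z$ with $r_i/2\leq|z-z_i|\leq4Mr_i$. We first count the other indices. Enumerate $Z$ as $\zeta_1,\zeta_2,\dots$, where $\zeta_\nu$ is a point of $Z$ farthest from $\{\zeta_1,\dots,\zeta_{\nu-1}\}$. Let $l_\nu$ be its distance to this set and $l_1=\infty$. The sequence $l_\nu$ is nonincreasing. Suppose that $z\in Z$ and $l=|z-z_i|\in[r_i/2,4Mr_i]$, and let $\nu$ be the last index with $l_\nu\geq l/3$. Every point of $Z$ is at distance less than $l/3$ from $\{\zeta_1,\dots,\zeta_\nu\}$. Applying this to $z$ and $z_i$ we find two distinct points $\zeta_a,\zeta_b$, $a<b\leq\nu$, and
\[l/3\leq l_b\leq|\zeta_a-\zeta_b|\leq5l/3,\;\;|\zeta_b-z_i|\leq4l/3.\]
So the hyperbolic distance from $(x_i,r_i)$ to $(\zeta_b,l_b)$ is at most $C_M$. If $R>2C_M$ then different $i$ give different $b$. Hence at most $(2k+5)n$ indices are not isolated. We discard them, and assume from now on that all $m$ indices are isolated.

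\par Let $U_i=\{y:\,r_i\leq|y-z_i|\leq2Mr_i\}$. For $y\in U_i$ we have
\begin{equation}\label{e:Ui}
\delta(y)\geq|y-z_i|/2,\;\;e^{D(x_i,y)}\leq CM.
\end{equation}
In particular, the sets $U_i$ are disjoint when $R$ is large. We define
\[\psi_i(y)=\frac{|\varphi(x_i)|}{4}\,\Psi\left(\frac{y-z_i}{Mr_i}\right),\;\;\Psi(t)=(1+t)e^{-t^2},\]
and consider the four points
\begin{equation}\label{e:four}
z_i-2Mr_i\;<\;z_i-Mr_i/2\;<\;x_i\;<\;z_i+Mr_i\,.
\end{equation}
The first two lie in the left component of $U_i$ and the last two in the right one. As $|\Psi|\leq2$, we have $\varphi(x_i)+\psi_i(x_i)\leq-|\varphi(x_i)|/2$. At the other three points $\psi_i$ has the signs $-,+,+$ and $|\psi_i|\geq e^{-4}|\varphi(x_i)|/4$. Since $x_i$ is a peak, (\ref{e:Ui}) shows that at these three points
\[|\varphi(y)|\leq(r_i/\delta(y))^Ne^{AD(x_i,y)}|\varphi(x_i)|\leq CM^{A-N}|\varphi(x_i)|.\]
We fix $M$ so that $CM^{A-N}\leq c_0=e^{-4}/8$. Then at the points (\ref{e:four}) the function $\varphi+\psi_i$ has the signs $-,+,-,+$ and its absolute value is at least $c_0|\varphi(x_i)|$.

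\par Next, let $j\neq i$ and $y\in U_i$. By the rapid decay of $\Psi$, (\ref{e:hyp}) and (\ref{e:Ui}),
\[\left|\Psi\left(\frac{y-z_j}{Mr_j}\right)\right|\leq C_M\left(\frac{r_j}{r_j+|y-x_j|}\right)^{2N}\leq C_M\left(\frac{r_j}{r_i}\right)^Ne^{-ND(x_i,x_j)}.\]
As $x_i$ is a peak, $|\varphi(x_j)|\leq(r_i/r_j)^Ne^{AD(x_i,x_j)}|\varphi(x_i)|$. A hyperbolic disk of radius $t$ contains $O(e^t)$ of the points $(x_j,r_j)$. Hence
\[\sum_{j\neq i}|\psi_j(y)|\leq C_M|\varphi(x_i)|\sum_{j\neq i}e^{-2D(x_i,x_j)}\leq C_Me^{-R}|\varphi(x_i)|<c_0|\varphi(x_i)|,\]
provided that $R$ is large.

\par Thus each of the $2m$ disjoint intervals which form the sets $U_i$ contains a point where $\Phi=\varphi+\sum_j\psi_j$ is negative, followed by a point where it is positive. Using Lemma \ref{L:signs} we obtain
\[4m-1\leq S(\Phi)\leq(k+2)n+3m,\]
so $m\leq(k+2)n+1$.
\end{proof}

\begin{Proposition}\label{P:partition} There is a partition of $\R$, up to a countable set, into bounded intervals $W$ such that the numbers
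\[\lambda_W=|W|^{1/p}\,\sup_W\left(|f|+|W|^k|f^{(k)}|\right)\]
satisfy $\sum_W\lambda_W^\rho\leq Cn^{1-\rho/p}\|f\|_p^\rho$.
\end{Proposition}

\begin{proof} Cutting the bounded components of $\R\setminus Z$ at their midpoints, we obtain at most $Cn$ intervals $J$. Each has an endpoint $z\in Z$ with $\delta(y)=|y-z|$ on $J$. After a translation and a reflection, $J=(0,l)$ and $z=0$. We divide $J$ into the intervals $W_\nu=(l2^{-\nu-1},l2^{-\nu})$, $\nu\geq0$, if $l<\infty$, and $W_\nu=(2^{-\nu-1},2^{-\nu})$, $\nu\in{\mathbb Z}$, if $l=\infty$. These are the intervals $W$. They have bounded diameter in the metric $D$, and $\int_Wdy/\delta(y)=\log2$. Let $v_W=\sup_Wv$.

\par Let $x_1,\dots,x_m$ be a maximal set of peaks as in Lemma \ref{L:peaks}, with $R$ so large that the intervals $B_{x_i}$ are disjoint. The function $v$ is continuous and vanishes on $Z$ and at infinity. Hence for $y\notin Z$ the function $x\mapsto v(x)e^{-AD(x,y)}$ attains its maximum. By the triangle inequality the maximum point is a peak, so it lies within distance $R$ of some $x_i$. As $x_i$ is a peak and $A\rho=1$, it follows that
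\[v(y)^\rho\leq C\sum_{i=1}^mv(x_i)^\rho e^{-D(x_i,y)}.\]
By (\ref{e:hyp}), $\int e^{-D(x,y)}dy/\delta(y)\leq C$. Using (\ref{e:vlocal}), H\"older's inequality and Lemma \ref{L:peaks} we get
\begin{equation}\label{e:vW}
\sum_Wv_W^\rho\leq C\sum_{i=1}^mv(x_i)^\rho\leq Cn^{1-\rho/p}\|f\|_p^\rho\,.
\end{equation}

\par Clearly $|W|^N\sup_W|f^{(k)}|\leq v_W$, so it remains to estimate $f$ itself. On $J=(0,l)$ we write $f=P+F$, where
\[F(y)=\frac{(-1)^k}{(k-1)!}\int_y^l(t-y)^{k-1}\varphi(t)\,dt\]
and $P$ is a polynomial of degree less than $k$, with $P=0$ if $l=\infty$. Since $|F(y)|\leq\int_y^lv(t)\,t^{-1-1/p}\,dt$, we have
\[|W_\nu|^{1/p}\sup_{W_\nu}|F|\leq C\sum_{\mu\leq\nu}2^{(\mu-\nu)/p}v_{W_\mu}\,.\]
Let $V_J=\sum_{W\subset J}v_W^\rho$. As $\rho<\kappa$, we obtain
\[\|F\|_{L^p(J)}^\rho\leq\sum_{W\subset J}\Big(|W|^{1/p}\sup_W|F|\Big)^\rho\leq CV_J\,.\]
If $l<\infty$ then, by the equivalence of norms on polynomials of degree less than $k$,
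\[\sum_{W\subset J}\Big(|W|^{1/p}\sup_W|P|\Big)^\rho\leq C\|P\|_{L^p(J)}^\rho\leq C\|f\|_{L^p(J)}^\rho+CV_J\,.\]
We sum over the at most $Cn$ intervals $J$, and use (\ref{e:vW}) and H\"older's inequality.
\end{proof}

\medskip

\par We restate this estimate in terms of a family of intervals which does not depend on $f$. Fix $L\geq1$. For an interval or a cube $I$ let $LI$ be its dilate by the factor $L$ about its center. For a dyadic interval $I$ we set
\[b_I(f)=|I|^{1/p-1/\tau}\sup_{|t|\leq L|I|}\|\Delta_t^kf\|_{L^\tau(LI)}\,.\]
By (\ref{e:range}) the functional $b_I^\rho$ is countably subadditive.

\begin{Proposition}\label{P:line} We have $\sum_Ib_I(f)^\rho\leq Cn^{1-\rho/p}\|f\|_p^\rho$, where the sum runs over all dyadic intervals.
\end{Proposition}

\begin{proof} By Proposition \ref{P:partition} it suffices to show that $\sum_Ib_I(f\chi_W)^\rho\leq C\lambda_W^\rho$, where $\chi_W$ is the characteristic function of $W$. By homogeneity and a dyadic dilation we may assume that $1\leq|W|<2$ and $\lambda_W=1$. Consider the intervals of a given length $\ell$. If $\ell\geq1$ then $O(1)$ of them have $b_I\neq0$, and $b_I\leq C\ell^{1/p-1/\tau}$. If $\ell<1$ then $O(1)$ of them are within distance $(k+1)L\ell$ of an endpoint of $W$, and for these $b_I\leq C\ell^{1/p}$. Among the others $O(1/\ell)$ have $b_I\neq0$, and for these $b_I\leq C\ell^{k+1/p}$. Since $\tau<p$ and $k\rho\geq1$, the three resulting geometric series converge.
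\end{proof}

\section{Arbitrary widths in several variables}\label{S:space}
\par We return to the exponent $\tau$ given by (\ref{e:tau}). Until Theorem \ref{T:dilates} we assume that $d\geq2$ and $\tau<1$, and we set
\[\frac1\rho=s+\frac1p\,,\;\;\theta=\frac{s\tau}{d}=1-\frac\tau p\,,\;\;\gamma=\frac\rho\tau=\frac{1}{1+(d-1)\theta}\,.\]
Then $\rho<\tau<\kappa$ and $1-\rho/p=s\rho$. We fix $k$ as in (\ref{e:range}).

\par The following vector-valued form of Proposition \ref{P:line} is proved by the randomization used in the factorization theorems of Nikishin and Maurey (see \cite{Ma}).

\begin{Lemma}\label{L:vector} If $f_1,\dots,f_m$ are real combinations of the same $n$ Gaussians on $\R$, then
\[\sum_I\Big(\sum_{\nu=1}^mb_I(f_\nu)^\tau\Big)^\gamma\leq Cn^{s\rho}\Big(\sum_{\nu=1}^m\|f_\nu\|_p^\tau\Big)^\gamma,\]
where $C$ does not depend on $m$.
\end{Lemma}

\begin{proof} Let $F=\sum_\nu\varepsilon_\nu\eta_\nu f_\nu$, where the $\varepsilon_\nu$ are random signs, the $\eta_\nu$ are positive with ${\mathbb P}(\eta_\nu\leq t)=\exp(-t^{-\tau})$, and all these variables are independent. Then $F$ is a combination of $n$ Gaussians, and by Proposition \ref{P:line},
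\[\sum_I\E b_I(F)^\rho\leq Cn^{s\rho}\,\E\|F\|_p^\rho\,.\]

\par Changing the sign $\varepsilon_\nu$ changes $F$ by $\pm2\eta_\nu f_\nu$. By subadditivity, the average of $b_I(F)^\rho$ over the signs is therefore at least $\frac12\max_\nu(\eta_\nu b_I(f_\nu))^\rho$. For $a_\nu\geq0$ the variable $\max_\nu\eta_\nu a_\nu$ has the same distribution as $\eta_1(\sum_\nu a_\nu^\tau)^{1/\tau}$. Hence
\[\E b_I(F)^\rho\geq c\Big(\sum_\nu b_I(f_\nu)^\tau\Big)^\gamma.\]

\par Now let $a_\nu=\|f_\nu\|_p$, so $\|F\|_p^\kappa\leq\sum_\nu(\eta_\nu a_\nu)^\kappa$. Since ${\mathbb P}(\eta_\nu>t)\leq t^{-\tau}$ and $\tau<\kappa$,
\[{\mathbb P}(\|F\|_p>t)\leq t^{-\kappa}\sum_\nu\E\min\{\eta_\nu a_\nu,t\}^\kappa\leq Ct^{-\tau}\sum_\nu a_\nu^\tau\,.\]
As $\rho<\tau$, this gives $\E\|F\|_p^\rho\leq C(\sum_\nu a_\nu^\tau)^\gamma$.
\end{proof}

\medskip

\par Let $g\in\G_n$ and let $e_1,\dots,e_d$ be an orthonormal basis. For a cube $Q$ of side $\ell$ which is dyadic in the corresponding coordinates we define
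\[\beta_i(Q)=\ell^{-s\tau}\sup_{|t|\leq L\ell}\int_{LQ}|\Delta_{te_i}^kg|^\tau,\;\;\beta(Q)=\min_{1\leq i\leq d}\beta_i(Q).\]

\begin{Proposition}\label{P:basis} For every orthonormal basis, $\sum_Q\beta(Q)\leq Cn^{s\tau}\|g\|_p^\tau$.
\end{Proposition}

\begin{proof} Take any finite family of dyadic cubes for which the sum $\Sigma$ of the numbers $\beta(Q)$ is positive. Let $Q=I_1\times\dots\times I_d$ be a random cube of this family with distribution $\pi(Q)=\beta(Q)/\Sigma$, and let $H$ denote Shannon entropy. We number the basis so that $H(I_1)\geq H(I_i)$ for all $i$. If $Q'=I_2\times\dots\times I_d$ then, by subadditivity of entropy,
\begin{equation}\label{e:entropy}
H(Q')\leq(d-1)H(I_1).
\end{equation}
Let $\pi_1$ and $\pi'$ be the distributions of $I_1$ and $Q'$.

\par Write $x=(x_1,x')$ and $f_{x'}=g(\cdot,x')$. All the functions $f_{x'}$ are combinations of the same $n$ Gaussians on $\R$, with coefficients which are continuous in $x'$. From the definitions, and since $s\tau=d\theta$,
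\[\beta_1(I\times Q')\leq|Q'|^{-\theta}\int_{LQ'}b_I(f_{x'})^\tau\,dx'.\]
We introduce the weight
\[w=\Big(\sum_{Q'}\frac{\pi'(Q')}{|Q'|}\,\chi_{LQ'}\Big)^\theta,\;\;\int w^{1/\theta}\,dx'=L^{d-1}.\]
For a fixed $I$ the cubes $Q'$ have the same side, so the cubes $LQ'$ have bounded overlap. Therefore
\[X_I:=\sum_{Q'}\pi(I\times Q')\,\pi'(Q')^\theta\leq\frac{C}{\Sigma}\int b_I(f_{x'})^\tau w(x')\,dx'.\]
We apply Lemma \ref{L:vector} to Riemann sums for these finitely many integrals, and then H\"older's inequality with the exponents $p/\tau$ and $1/\theta$. This gives
\[\Sigma^\gamma\sum_IX_I^\gamma\leq Cn^{s\rho}\Big(\int\|f_{x'}\|_p^\tau\,w(x')\,dx'\Big)^\gamma\leq Cn^{s\rho}\|g\|_p^\rho\,.\]

\par It remains to show that $\sum_IX_I^\gamma\geq1$. We have $X_I=\pi_1(I)\,\E[\pi'(Q')^\theta\,|\,I_1=I]$. Using the concavity of $t^\gamma$ and then the convexity of the exponential function, we obtain
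\[\sum_IX_I^\gamma\geq\E\left[\pi_1(I_1)^{\gamma-1}\pi'(Q')^{\gamma\theta}\right]\geq\exp\big((1-\gamma)H(I_1)-\gamma\theta H(Q')\big).\]
Since $1-\gamma=(d-1)\gamma\theta$, the exponent is nonnegative by (\ref{e:entropy}).
\end{proof}

\medskip

\par To pass from the minimum over a basis to all directions we need one more remark. Let $B(x,r)$ denote the ball with center $x$ and radius $r$. For a constant $L_0$ and a unit vector $e$ we set
\[\Omega(x,r)=\sup_{|h|\leq r}\int_{B(x,r)}|\Delta_h^{dk}g|^\tau,\;\;\Omega_e(x,r)=\sup_{|t|\leq L_0r}\int_{B(x,L_0r)}|\Delta_{te}^kg|^\tau.\]

\begin{Lemma}\label{L:directions} There are constants $L_0$ and $C$, depending only on $d$ and $k$, such that
\[\Omega(x,r)\leq C\,\E\min_{1\leq i\leq d}\Omega_{e_i}(x,r),\]
where $e_1,\dots,e_d$ is a uniformly distributed random orthonormal basis.
\end{Lemma}

\begin{proof} Choose $0<\varepsilon<1$ so that the unit vectors within distance $\varepsilon$ of a hyperplane through $0$ form a set of normalized measure at most $1/(2d)$. Any subset of the unit sphere of larger measure contains vectors $v_1,\dots,v_d$, each at distance at least $\varepsilon$ from the span of the previous ones. Their determinant is at least $\varepsilon^d$ in absolute value, so every $h$ with $|h|\leq r$ can be written as $h=\sum_it_iv_i$ with $|t_i|\leq\varepsilon^{-d}r$. If $S_i$ is the translation by $t_iv_i$ then
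\[\Delta_h=\sum_{i=1}^dS_1\cdots S_{i-1}\,\Delta_{t_iv_i}\,.\]
In each term of the expansion of the $dk$-th power of this sum some index $i$ occurs at least $k$ times. Thus $\Delta_h^{dk}g$ is a sum of a bounded number of functions $\pm\Delta_{t_iv_i}^kg(\cdot+\xi)$ with $|\xi|\leq Cr$. So for suitable $L_0$ and $C_0$ we have $\Omega(x,r)\leq C_0\max_i\Omega_{v_i}(x,r)$.

\par It follows that the set of $e$ with $\Omega(x,r)>C_0\Omega_e(x,r)$ has measure at most $1/(2d)$. A random orthonormal basis avoids this set with probability at least $1/2$, which proves the lemma.
\end{proof}

\begin{Theorem}\label{T:dilates} Let $d\geq1$, $s>0$, $0<p<\infty$ and $1/\tau=s/d+1/p$. Then $G_n\asymp n^s$.
\end{Theorem}

\begin{proof} Let $g\in\G_n$, and assume first that $d\geq2$ and $\tau<1$. We take $L=2L_0+1$. If $x$ lies in a dyadic cube $Q$ of side $r$ for a given basis then $r^{-s\tau}\Omega_{e_i}(x,r)\leq\beta_i(Q)$. By Fubini's theorem and Lemma \ref{L:directions}, for $r=2^{-j}$ we have
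\[r^{-s\tau}\omega_{dk}(g,r)_\tau^\tau\leq Cr^{-s\tau-d}\int\Omega(x,r)\,dx\leq C\,\E\sum_{|Q|=r^d}\beta(Q).\]
Summing over $j$ and using (\ref{e:marchaud}) and Proposition \ref{P:basis}, we get $|g|_{s,\tau}\leq Cn^s\|g\|_p$. If $d=1$ and $\tau<1$, the same inequality follows from (\ref{e:marchaud}) and Proposition \ref{P:line} with $\rho=\tau$ and $L=1$. If $\tau\geq1$ then $p>1$. In this case we choose $s_1>s$ with $\tau_1<1$ and apply (\ref{e:interp}). This proves the upper estimate.

\medskip

\par For the lower estimate we may assume that $m=n-1$ is large. Let
\[u(x)=e^{-|x|^2},\;\;\psi=\arccos u,\;\;g=u\cos(m\psi).\]
The function $\cos(m\psi)$ is the Chebyshev polynomial of degree $m$ in $u$. Hence $g$ is a combination of $u,u^2,\dots,u^n$, so $g\in\G_n$, and $\|g\|_p\leq\|u\|_p$. On a small ball $B$ centered at $(1,0,\dots,0)$ the function $\psi$ is smooth and $1/2\leq\partial_1\psi\leq1$. If $h=(1/m,0,\dots,0)$ then on $B$,
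\[\Delta_h^{k_0}g={\rm Re}\left(ae^{im\psi}\right)+O(1/m),\;{\rm where}\;a=u\left(e^{i\partial_1\psi}-1\right)^{k_0}.\]
By the Riemann-Lebesgue lemma, $\int_B|\Delta_h^{k_0}g|^2\to\frac12\int_B|a|^2>0$. Since $|\Delta_h^{k_0}g|\leq2^{k_0}$, it follows that $\|\Delta_h^{k_0}g\|_\tau\geq c$. By (\ref{e:onediff}), $|g|_{s,\tau}\geq cn^s\|g\|_p$.
\end{proof}

\medskip

\par We end with the consequences for $n$-term approximation.

\begin{Corollary}\label{C:inverse} Let $d\geq2$ and $\alpha>0$. Let either ${\mathcal D}_n=\G_n$ and $\sigma=1$, or ${\mathcal D}_n=\T_n$ and $\sigma=1/2+1/d$. If $f\in L^p(\R^d)$ satisfies
\begin{equation}\label{e:rate}
\inf_{g\in{\mathcal D}_n}\|f-g\|_p=O(n^{-\alpha}),
\end{equation}
then $|f|_{s,\tau}<\infty$ for every $s<\alpha/\sigma$. For every $s>\alpha/\sigma$ there is a function $f$ which satisfies (\ref{e:rate}) and has $|f|_{s,\tau}=\infty$.
\end{Corollary}

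\begin{proof} Choose $g_j\in{\mathcal D}_{2^j}$ with $\|f-g_j\|_p=O(2^{-j\alpha})$. Then $g_j\to f$ almost everywhere, and by Theorems \ref{T:translates} and \ref{T:dilates}, $|g_{j+1}-g_j|_{s,\tau}=O(2^{j(\sigma s-\alpha)})$. The first claim follows from Fatou's lemma, since $|\cdot|_{s,\tau}^{\min\{\tau,1\}}$ is subadditive.

\par For the second claim, the proofs of the two lower estimates provide, for all large $j$, functions $g_j\in{\mathcal D}_{2^j}$, vectors $h_j$ and balls $B_j$ such that
\[\|g_j\|_p=1,\;\;|h_j|^{-s}\|\Delta_{h_j}^{k_0}g_j\|_{L^\tau(B_j)}\geq c\,2^{j\sigma s}.\]
The function $f=\sum_j2^{-j\alpha}g_j(\cdot-y_j)$ satisfies (\ref{e:rate}) for any points $y_j$. Each $g_j$ tends to $0$ at infinity. So we can choose the $y_j$ inductively, so far apart that on the $k_0|h_j|$-neighborhood of $y_j+B_j$ the sum of the absolute values of the other terms is less than any prescribed number $\varepsilon_j>0$. If the $\varepsilon_j$ are small enough then (\ref{e:onediff}) gives $|f|_{s,\tau}\geq c\,2^{j(\sigma s-\alpha)}$ for all large $j$.
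\end{proof}

\end{document}
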